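\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\diam}{diam}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{An explicit Fourier transform with a large non-Lebesgue set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bilz's theorem that the Fourier transform of a function belonging to all $L^p(\R^d)$, $p>1$, can fail to have Lebesgue points throughout a compact set of dimension $d$.
Our example is built from dilates of $\log|{\sin \pi t}|$, and its $L^p$ bounds follow from the triangle inequality.
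It also shows directly that the set carries no nontrivial Fourier restriction estimate.
\end{abstract}

\maketitle

\section{Introduction}

If $f \in L^p(\R^d)$ and $1 \leq p \leq 2$, then almost every point is a Lebesgue point of $\hat f$, and for $p=1$ there are no exceptions at all.
Bilz showed that the exceptional set can have full dimension as soon as $p>1$.

\begin{theorem}[{\cite[Theorem~1]{Bil20}}]
\label{t}
For every $d \geq 1$ there are a compact set $E \subseteq \R^d$ of Hausdorff dimension $d$ and a function $f$, belonging to $L^p(\R^d)$ for all $1<p\leq\infty$, such that no point of $E$ is a Lebesgue point of $\hat f$.
\end{theorem}

Here $x$ is called a \emph{Lebesgue point} of $g$ if, for some $c \in \mathbb C$, the mean of $|g-c|$ over the ball $B(x,r)$ tends to $0$ with $r$.

The purpose of this note is to prove Theorem~\ref{t} by means of the explicit example
\begin{equation}
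\label{e:example}
\hat f(x)
=
\biggl(\prod_{i=1}^d \frac{\sin \pi x_i}{\pi x_i}\biggr)
\sum_{k=1}^\infty \frac1{k^2} \log \frac1{|{\sin(2^{k^3} \pi x_1)}|}.
\end{equation}
This function tends to $+\infty$ at every point of $E$.
That property yields a direct proof of Bilz's application to restriction theory.

\begin{corollary}[{\cite[Corollary~2]{Bil20}}]
\label{c}
The set $E$ can be chosen with the following additional property.
If $\mu$ is a Borel measure with $\mu(E)>0$, and $1<p\leq 2$ and $1\leq q\leq\infty$, then there is no finite constant $C$ such that
\begin{equation}
\label{e:res}
\|\hat h\|_{L^q(\mu)} \leq C \|h\|_{L^p(\R^d)}
\quad \text{for all Schwartz functions $h$.}
\end{equation}
\end{corollary}

\subsection{Lebesgue points and restriction theorems}

M\"uller, Ricci and Wright~\cite{MRW19} began the study of Lebesgue points of Fourier transforms on sets of measure zero, in the case of planar curves.
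Kova\v{c}~\cite{Kov19} then proved that \eqref{e:res} with $p<q<\infty$ makes $\mu$-almost every point a Lebesgue point of the Fourier transform of any function in $L^{2p/(p+1)}(\R^d)$.
Bilz deduced Corollary~\ref{c} from this principle and Theorem~\ref{t}.

The proof of Theorem~\ref{t} in \cite{Bil20} is the only earlier one that we know of.
There, $\hat f$ is built from a step function with alternating signs on the gaps of a Cantor set.
Bounding $\|f\|_p$ then requires an inductive estimate for incomplete products of cosines, a perturbed form of that estimate, and a careful choice of dissection ratios.
Our argument needs none of these steps and uses no result from the papers above.

\subsection{Guide to the paper}

In Section~\ref{s:set} we define $E$ by requiring sparse blocks of binary digits to vanish.
The blocks are sparse enough for $E$ to have full dimension, and they place each coordinate of a point of $E$ very close to the grids $2^{-k^3}\Z$.

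In Section~\ref{s:log} we put a logarithmic singularity at every point of these grids.
Two observations drive the proof.
\begin{itemize}
\item \emph{Refining the grid costs nothing.}
Dilating a periodic function by an integer does not change the $\ell^p$ norm of its Fourier coefficients.
\item \emph{The singularities cannot cancel.}
All terms are nonnegative, so divergence of their sum at a point already rules out a Lebesgue point there.
\end{itemize}
Section~\ref{s:proof} passes from the circle to $\R^d$ and finishes the proof of Theorem~\ref{t}.
Corollary~\ref{c} is proved in Section~\ref{s:cor}.

\subsection{Further remarks}

\subsubsection*{Origins of the ingredients}
Summing integer dilates of one singular periodic function is Hankel's method of condensation of singularities~\cite{Han82}.
Sets defined by digit restrictions and their dimensions are classical, see \cite[Chapter~1]{BP17}.
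Ours is an exactly dyadic relative of Bilz's set, in which long gaps are also opened at cubic indices.
Our dimension estimate is the usual covering argument for sums and products of sets, cf.\ \cite[Chapter~7]{Fal14}.
Large sets that are negligible for $\ell^p$ sequences occur in the work of Newman~\cite{New64} and Le Manach~\cite{LM17} on cyclic vectors.
Functions peaking near fine grids have been used to make Fourier series diverge on large sets~\cite{BH11} and to obstruct restriction estimates~\cite{HL13}.
Our contribution is to combine these devices into a short proof of Theorem~\ref{t}.

\subsubsection*{Comparison of the two examples}
Beyond what Theorem~\ref{t} asserts, the Fourier transform in \cite{Bil20} is bounded and its whole non-Lebesgue set is compact.
The function \eqref{e:example} has neither feature, since its averages diverge to infinity instead of oscillating.
On the other hand, our construction adapts at once to any Hausdorff gauge, see Remark~\ref{r:gauge}.

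\subsection*{Notation}
We write $\N=\{1,2,\ldots\}$ and $\T=\R/\Z$.
The Fourier transform $\hat f(x)=\int f(\xi)e^{-2\pi i x\cdot\xi}\,d\xi$ is extended to $L^2(\R^d)$ by Plancherel's theorem.
For $v \in L^2(\T)$, the symbol $\hat v$ denotes the sequence of Fourier coefficients.

\section{A Cantor set with missing digits}
\label{s:set}

Let $Z=\bigcup_{k\geq1}\{k^3+1,\ldots,k^3+k\}$ and
\[
E=\biggl\{\sum_{j\in\N\setminus Z}\omega_j2^{-j} \biggm| \omega_j\in\{0,1\}^d\biggr\}.
\]
This set is compact, being a continuous image of a product of finite sets.
It lies in $[0,1)^d$ because $Z$ is nonempty.
Multiplication by $2^{k^3}$ moves the $k$th block of zeros to just after the binary point, so
\begin{equation}
\label{e:grid}
2^{k^3}x_1\in\Z+[0,2^{-k}]
\qquad\text{for all $x\in E$ and $k\geq1$.}
\end{equation}

\begin{lemma}
\label{l:dim}
The set $E$ has Hausdorff dimension $d$.
\end{lemma}

\begin{proof}
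Define $F$ in the same way as $E$, but with the sum taken over $j\in Z$.
Then $E+F=[0,1]^d$.
At most $\sum_{k\leq n^{1/3}}k\leq n^{2/3}$ elements of $Z$ lie in $[1,n]$.
By fixing the corresponding digits, we cover $F$ with at most $2^{dn^{2/3}}$ axis-parallel cubes of side $2^{-n}$.

Let $0<s<d$ and let $(U_i)$ be a countable cover of $E$ by nonempty open sets of diameter at most $1$.
Choose integers $n_i\geq0$ with $2^{-n_i-1}<\diam U_i\leq2^{-n_i}$.
The sets $U_i+F$ cover $[0,1]^d$, and $U_i+F$ is covered by at most $2^{dn_i^{2/3}}$ cubes of side $2^{1-n_i}$.
Comparing volumes gives
\[
1\leq\sum_i 2^{dn_i^{2/3}}\,2^{d(1-n_i)}\leq C_{s,d}\sum_i(\diam U_i)^s.
\]
Hence $E$ has positive $s$-dimensional Hausdorff measure for every $s<d$.
\end{proof}

\section{Sums of dilates of a logarithm}
\label{s:log}

Define $u,G\colon\T\to[0,\infty]$ by
\[
u(t)=\log\frac1{|{\sin\pi t}|},
\qquad
G(t)=\sum_{k=1}^\infty\frac{u(2^{k^3}t)}{k^2}.
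\]

\begin{lemma}
\label{l:G}
The function $G$ has the following properties.
\begin{enumerate}
\item[(i)] $G\in L^2(\T)$, and $\hat G\in\ell^p(\Z)$ for all $1<p\leq\infty$.
\item[(ii)] If $x\in E$ and $M<\infty$, then $G>M$ in a neighborhood of $x_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Taking real parts in $-\log(1-z)=\sum_{n\geq1}z^n/n$ at $z=re^{2\pi it}$ and letting $r\to1$ gives the classical expansion
\[
u(t)=\log2+\sum_{n=1}^\infty\frac{\cos2\pi nt}{n}
\qquad\text{in $L^2(\T)$.}
\]
Thus $\hat u\in\ell^p$ for all $p>1$.
For $N\in\N$, the Fourier coefficients of $u(N\,\cdot)$ are those of $u$ interspersed with zeros, so they have the same $\ell^p$ norm.
The series for $G$ therefore converges in $L^2(\T)$, and the triangle inequality gives
\[
\|\hat G\|_{\ell^p}\leq\sum_{k=1}^\infty k^{-2}\|\hat u\|_{\ell^p}<\infty.
\]

(ii) By \eqref{e:grid} we have $|{\sin(2^{k^3}\pi x_1)}|\leq\pi2^{-k}$, and so
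\[
G(x_1)\geq\sum_{k=1}^\infty\frac{k\log2-\log\pi}{k^2}=\infty.
\]
Hence some partial sum of the series for $G$ exceeds $M$ at $x_1$.
This partial sum is continuous as a map into $[0,\infty]$, so it exceeds $M$ near $x_1$ as well.
The remaining terms are nonnegative.
\end{proof}

\section{Proof of Theorem~\ref{t}}
\label{s:proof}

Let $Q=[-\frac12,\frac12)^d$ and $e_1=(1,0,\ldots,0)$, and put
\[
f=\sum_{n\in\Z}\hat G(n)\,\chi_{Q+ne_1}.
\]
The cubes are disjoint and have volume $1$.
By Lemma~\ref{l:G}(i), it follows that $\|f\|_{L^p(\R^d)}=\|\hat G\|_{\ell^p}<\infty$ for all $1<p\leq\infty$.

The partial sums over $|n|\leq N$ converge to $f$ in $L^2(\R^d)$, and their Fourier transforms are $\hat\chi_Q(x)\sum_{|n|\leq N}\hat G(n)e^{-2\pi inx_1}$.
Since $G$ is even, these converge locally in $L^2$ to $\hat\chi_Q(x)G(x_1)$.
Therefore
\[
\hat f(x)=\hat\chi_Q(x)\,G(x_1),
\qquad\text{where}\qquad
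\hat\chi_Q(x)=\prod_{i=1}^d\frac{\sin\pi x_i}{\pi x_i}.
\]
This is \eqref{e:example}, and we use it as our representative of $\hat f$.
The factor $\hat\chi_Q$ is continuous and strictly positive on $(-1,1)^d\supseteq E$, so Lemma~\ref{l:G}(ii) gives
\begin{equation}
\label{e:blowup}
\lim_{y\to x}\hat f(y)=+\infty
\qquad\text{for every $x\in E$.}
\end{equation}
For any $x\in E$ and $c\in\mathbb C$, the mean of $|\hat f-c|$ over $B(x,r)$ thus tends to infinity as $r\to0$.
So $E$ contains no Lebesgue point of $\hat f$, and by Lemma~\ref{l:dim} the theorem is proved.
\qed

\begin{remark}
\label{r:gauge}
Let $\varphi$ be a gauge function with $\varphi(r)/r^d\to\infty$ as $r\to0$.
In the definitions of $Z$ and $G$, replace $k^3$ by strictly increasing positive integers $m_k$ such that $\varphi(r)\geq2^{dk^2}r^d$ for $r\leq2^{-m_k}$.
Lemma~\ref{l:G} and the proof above are unaffected.
If $m_k<n\leq m_{k+1}$, then at most $k^2$ elements of $Z$ lie in $[1,n]$.
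The volume comparison in Lemma~\ref{l:dim} then gives $1\leq4^d\sum_i\varphi(\diam U_i)$ for all sufficiently fine covers.
Hence Theorem~\ref{t} holds with a set of positive Hausdorff $\varphi$-measure.
\end{remark}

\section{Proof of Corollary~\ref{c}}
\label{s:cor}

Let $E$ and $f$ be as above and let $\gamma(x)=e^{-\pi|x|^2}$.
For $m\in\N$, put
\[
h_m(\xi)=(f*\gamma)(\xi)\,\gamma(\xi/m).
\]
Since $f$ is bounded, so is every derivative of $f*\gamma$.
Hence $h_m$ is a Schwartz function, and $\|h_m\|_p\leq\|f\|_p$ by Young's inequality.
Its Fourier transform is the convolution of $\gamma\hat f$ with the approximate identity $m^d\gamma(m\,\cdot)$.
The function $\gamma\hat f$ is real and integrable, and by \eqref{e:blowup} it tends to $+\infty$ at each point of $E$.
It follows that $\hat h_m(x)\to+\infty$ for every $x\in E$.

If \eqref{e:res} held, then $(\hat h_m)$ would be bounded in $L^q(\mu)$.
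This would force $\liminf_m|\hat h_m|<\infty$ $\mu$-almost everywhere, by Fatou's lemma if $q<\infty$ and trivially if $q=\infty$.
Hence $\mu(E)=0$, contrary to assumption.
\qed

\end{document}
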